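\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}

\begin{document}

\title[Tucci's quasinilpotent generators]{A short proof of Tucci's theorem on quasinilpotent generators of the hyperfinite $\mathrm{II}_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tucci attached to every sequence $\{c_n\}_n$ in $l_1(\N)$ an operator $A$ in the hyperfinite $\mathrm{II}_1$-factor $\mathcal{R}$. He proved that $A$ is quasinilpotent, and that it generates $\mathcal{R}$ when the numbers $|c_n|$ are non-zero and distinct. We read off both facts from one formula, obtained by conjugating $A$ with the exponential of its self-commutator. A limit along the real axis gives the quasinilpotence, and an average along the imaginary axis gives the generators of $\mathcal{R}$. We also extend Tucci's results on the kernel of $A$ and on its subspaces of Haagerup type beyond geometric sequences.
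\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an element of a von Neumann algebra $\mathcal{M}\subseteq\mathcal{B}(\mathcal{H})$. One calls a closed subspace of $\mathcal{H}$ \emph{affiliated} with $\mathcal{M}$ when it is the range of a projection in $\mathcal{M}$, and \emph{hyperinvariant} for $T$ when every operator commuting with $T$ maps it into itself. In \cite{HS}, Haagerup and Schultz constructed non-trivial hyperinvariant subspaces for all elements of a $\mathrm{II}_1$-factor whose Brown measure is not a point mass. Quinasilpotent operators, those of spectral radius zero, are not covered by this theorem. Some of them do have non-trivial hyperinvariant subspaces, as Dykema and Haagerup showed in \cite{DH} for the quasinilpotent DT-operator. On the other hand, the recent preprint \cite{OA} announces quasinilpotent elements of the hyperfinite $\mathrm{II}_1$-factor $\mathcal{R}$ with no non-trivial invariant subspace affiliated with $\mathcal{R}$.

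\medskip

In \cite{Tu}, Tucci proposed as test cases for these problems the operators
$$A=\sum_{n=1}^{\infty}c_n\,I^{\otimes(n-1)}\otimes\begin{pmatrix}0&1\\0&0\end{pmatrix}\in\mathcal{R},\qquad \{c_n\}_n\in l_1(\N).$$
His main result \cite[Theorems 3.1 and 3.3]{Tu} says that $A$ is always quasinilpotent, that it generates $\mathcal{R}$ if the numbers $|c_n|$ are non-zero and distinct, and that it does not if two of them coincide. He proves the quasinilpotence by bounding $\norm{A^k}$ by the Taylor coefficients of a Laplace transform of an infinite product. A short proof, through the characters of a commutative Banach algebra, is provided by a proposition of Dykema, Fang and Skripka \cite[Proposition 4.1]{DFS}.

For the generation, the only earlier proof we know is Tucci's. After making the coefficients positive and decreasing, he iterates commutators to produce diagonal operators that involve higher and higher powers of the $c_n$. A spectral projection of one of these gives the first tensor factor, and a second induction gives the others. A related statement for finitely many factors is known in quantum control, where Albertini and D'Alessandro \cite[Lemma 4.1 and the end of \S5]{AD} proved it with iterated commutators and a Vandermonde determinant.

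\medskip

In this paper we obtain both the quasinilpotence and the generation from one observation: if $D=\frac12(AA^*-A^*A)$, then conjugation by $e^{zD}$ multiplies the $n$-th term of $A$ by $e^{z|c_n|^2}$. Letting $z\to-\infty$, we see that $A$ is similar to operators of arbitrarily small norm. For imaginary $z$ the terms of $A$ rotate with different frequencies, so any one of them can be extracted by averaging. There is no reordering of the coefficients and no induction over the tensor factors. The complex analysis, the Gelfand theory and the spectral projections are all replaced by dominated convergence for series.

Up to a sign and an additive scalar, $D$ is the first of Tucci's diagonal operators, and he computes its commutator with $A$. He also rescales finitely many coefficients by diagonal similarities, for another purpose, in \cite[Proposition 3.9]{Tu}. The average we use is Bohr's classical formula for the coefficients of an almost periodic function. Our contribution is to exponentiate $D$, so that these ingredients give the theorem directly. For coinciding moduli we keep Tucci's argument, phrased in terms of the tensor flip.

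\medskip

The complete proof is in section \S3. In section \S4, which is independent of it, we consider two further theorems that Tucci proved for $c_n=\alpha^n$ with $0<\alpha<1$. We show that $A$ is injective whenever infinitely many $c_n$ are non-zero, and that for every sequence in $l_1(\N)$ the subspaces defined by the rate of decay of $\norm{A^n\xi}^{1/n}$ are trivial.

\section{Notation and Preliminaries}

We realize the factor $\mathcal{R}$ as the weak closure of $\bigotimes_{n=1}^{\infty}M_2(\C)$ acting on $\mathcal{H}=L^2(\mathcal{R},\tau)$, where $\tau$ is the product of the normalized traces. For $X\in M_2(\C)$, let $X_n$ be the copy of $X$ in the $n$-th tensor factor. Copies in different factors commute. We write $[X,Y]=XY-YX$ and use the matrices
$$V=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad P=VV^*,\qquad Q=V^*V,\qquad Z=P-Q,$$
which satisfy
\begin{equation}\label{rel}
[V,V^*]=Z\qquad\text{and}\qquad [Z,V]=2V.
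\end{equation}
Since $V,V^*,P,Q$ span $M_2(\C)$, the operators $V_n$ generate $\mathcal{R}$.

For $T\in\mathcal{R}$, we denote by $C^*(T)\subseteq W^*(T)$ the unital $C^*$-algebra and the von Neumann algebra generated by $T$, and by $\rho(T)$ its spectral radius.

\section{Quasinilpotence and Generation}

Fix a complex sequence $\{c_n\}_n\in l_1(\N)$ and put
$$A:=\sum_{n=1}^{\infty}c_nV_n,\qquad D:=\frac12[A,A^*]=\frac12\sum_{n=1}^{\infty}|c_n|^2Z_n.$$
The series converge absolutely in norm, and the last equality holds by (\ref{rel}) because $[V_n,V_m^*]=0$ for $n\neq m$. The second relation in (\ref{rel}) gives $DV_n=V_n(D+|c_n|^2)$. Summing the exponential series, we get $e^{zD}V_n=e^{z|c_n|^2}V_ne^{zD}$, and therefore
\begin{equation}\label{key}
e^{zD}Ae^{-zD}=\sum_{n=1}^{\infty}e^{z|c_n|^2}c_nV_n\qquad\text{for all } z\in\C.
\end{equation}

\begin{teo}\label{qn}
For every $\{c_n\}_n\in l_1(\N)$ we have $\rho(A)=0$.
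\end{teo}

\begin{proof}
Similar operators have the same spectrum, so for $t>0$ formula (\ref{key}) gives
$$\rho(A)\leq\norm{e^{-tD}Ae^{tD}}\leq\sum_{n=1}^{\infty}|c_n|e^{-t|c_n|^2}.$$
The $n$-th term is at most $|c_n|$ and tends to $0$ as $t\to\infty$. Hence the sum tends to $0$.
\end{proof}

\begin{teo}\label{gen}
We have $W^*(A)=\mathcal{R}$ if and only if the numbers $|c_n|$ are non-zero and pairwise distinct. In that case every $V_n$ already belongs to $C^*(A)$.
\end{teo}

\begin{proof}
Suppose that the $|c_n|$ are non-zero and distinct, and fix $j$. For $z=it$ with $t$ real, the series (\ref{key}) converges uniformly in $t$. So for $L>0$,
$$\frac1L\int_0^L e^{-it|c_j|^2}\,e^{itD}Ae^{-itD}\,dt=\sum_{n=1}^{\infty}\Bigg(\frac1L\int_0^L e^{it(|c_n|^2-|c_j|^2)}\,dt\Bigg)c_nV_n.$$
The left side is a norm limit of Riemann sums, and it lies in $C^*(A)$ because $D$ does. The number in parentheses has modulus at most $1$. It equals $1$ for $n=j$, and for $n\neq j$ it tends to $0$ as $L\to\infty$. Since $\sum|c_n|<\infty$, the right side tends to $c_jV_j$ in norm. Thus $V_j\in C^*(A)$ for every $j$, and $W^*(A)=\mathcal{R}$.

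For the converse it suffices, as $\mathcal{R}$ is a factor, to find a non-scalar selfadjoint element of $\mathcal{R}$ commuting with $A$. If $c_j=0$, take $Z_j$. If $c_j=\omega c_m$ with $j\neq m$ and $|\omega|=1$, let $U$ be the unitary $P_j+\omega Q_j$. Then $UV_jU^*=\overline{\omega}V_j$, so $V_j$ and $V_m$ have the same coefficient in $UAU^*$. Hence $UAU^*$ commutes with the flip $F:x\otimes y\mapsto y\otimes x$ of $\C^2\otimes\C^2$, placed in the factors $j$ and $m$, and we take $U^*FU$.
\end{proof}

This completes the proof of Tucci's theorem. His argument also yields a numerical statement \cite[Corollary 3.2]{Tu}, which we recover from the sum used in Theorem \ref{qn}.

\begin{cor}
If $\sigma_k:=\sum_{n_1<\dots<n_k}|c_{n_1}\cdots c_{n_k}|$, then $(k!\,\sigma_k)^{1/k}\to0$.
\end{cor}

\begin{proof}
The number $k!\,\sigma_k$ is the sum of $|c_{n_1}\cdots c_{n_k}|$ over the ordered $k$-tuples of distinct indices. Each such tuple satisfies $|c_{n_1}|^2+\dots+|c_{n_k}|^2\leq s:=\sum_n|c_n|^2$. So for $t>0$,
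$$k!\,\sigma_k\leq e^{ts}\Bigg(\sum_{n=1}^{\infty}|c_n|e^{-t|c_n|^2}\Bigg)^{k}.$$
Take $k$-th roots, let $k\to\infty$, and then let $t\to\infty$.
\end{proof}

\section{Subspaces of Haagerup type}

Given $r>0$ and positive numbers $\{\gamma_n\}_n$, Tucci considers, by analogy with \cite{DH}, the sets
$$\mathcal{E}_r:=\Big\{\xi\in\mathcal{H}\,:\,\limsup_n\gamma_n\norm{A^n\xi}^{1/n}\leq r\Big\}\qquad\text{and}\qquad\mathcal{H}_r:=\overline{\mathcal{E}_r}.$$
For $c_n=\alpha^n$ he shows that $A$ is injective and that $\mathcal{H}_r$ is trivial \cite[Theorems 4.4 and 4.5]{Tu}. Both of his proofs use the self-similarity of the geometric sequence, which turns out to be unnecessary.

For $T\in\mathcal{R}$, let $\nu(T)$ be the trace of the projection onto $\mathrm{Ker}(T)$. By the polar decomposition, the projection onto $\overline{T\mathcal{H}}$ has trace $1-\nu(T)$. In particular, $\nu(T)$ does not change when $T$ is multiplied on either side by an invertible element of $\mathcal{R}$. The next proof is Tucci's recursion, with a supremum taking the place of self-similarity.

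\begin{teo}\label{ker}
If infinitely many $c_n$ are non-zero, then $A$ is injective and its range is dense.
\end{teo}

\begin{proof}
For $k\geq0$, let $d_k\in[0,1]$ be the supremum of $\nu(A^k)$ over all sequences in $l_1(\N)$ with infinitely many non-zero terms. Note that $d_0=0$. Take such a sequence and a term $c=c_j\neq0$. Splitting off the $j$-th tensor factor identifies $\mathcal{R}$ with $M_2(\mathcal{R})$. If $B$ is the operator attached to the sequence with $c_j$ deleted, then for $k\geq1$
$$A=\begin{pmatrix}B&c\\0&B\end{pmatrix}\qquad\text{and}\qquad A^k=\begin{pmatrix}B^k&kcB^{k-1}\\0&B^k\end{pmatrix}.$$
Consequently
$$WA^kW=\begin{pmatrix}0&kcB^{k-1}\\-\frac{1}{kc}B^{k+1}&0\end{pmatrix},\qquad\text{where}\quad W:=\begin{pmatrix}1&0\\-\frac{1}{kc}B&1\end{pmatrix}.$$
Since $W$ is invertible, $2\nu(A^k)=\nu(B^{k-1})+\nu(B^{k+1})$. Therefore $2d_k\leq d_{k-1}+d_{k+1}$, that is, the differences $d_k-d_{k-1}$ are non-decreasing. It follows that $kd_1\leq d_k\leq1$ for all $k$, so $d_1=0$.
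\end{proof}

In the last theorem, one commutation formula replaces the block decompositions of all sizes $2^n$ used in \cite{Tu}.

\begin{teo}
For every $\{c_n\}_n\in l_1(\N)$, every $r>0$ and all positive numbers $\{\gamma_n\}_n$, we have $\mathcal{H}_r=\{0\}$ or $\mathcal{H}_r=\mathcal{H}$.
\end{teo}

\begin{proof}
If only finitely many $c_n$ are non-zero, then $A$ is nilpotent and $\mathcal{E}_r=\mathcal{H}$. So by Theorem \ref{ker} we may assume that $A$ is injective.

The $n$-th roots of a positive constant tend to $1$. Hence $\mathcal{E}_r$ is a linear subspace, and it is invariant under every operator commuting with $A$, in particular under $\mathcal{R}'$ and each $V_j$. So the projection $p$ onto $\mathcal{H}_r$ belongs to $\mathcal{R}$. The range projection of $A^2p$ lies below $p$ and has trace $1-\nu(A^2p)=1-\nu(p)=\tau(p)$. Thus $A^2\mathcal{H}_r$ is dense in $\mathcal{H}_r$.

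Let $\delta(X)=[A,X]$. By (\ref{rel}) we have $\delta(V_j^*)=c_jZ_j$, $\delta^2(V_j^*)=-2c_j^2V_j$ and $\delta^3(V_j^*)=0$. The binomial formula $A^nX=\sum_{k=0}^n\binom nk\delta^k(X)A^{n-k}$ now gives
$$A^nV_j^*A^2=\big(V_j^*A^2+nc_jZ_jA-n(n-1)c_j^2V_j\big)A^n.$$
So $\norm{A^nV_j^*A^2\xi}\leq Cn^2\norm{A^n\xi}$ for all $n\geq1$ and $\xi\in\mathcal{H}$, with a constant $C>0$. As $(Cn^2)^{1/n}\to1$, the operator $V_j^*A^2$ leaves $\mathcal{E}_r$ invariant, and hence also $\mathcal{H}_r$. By the density of $A^2\mathcal{H}_r$, we get $V_j^*\mathcal{H}_r\subseteq\mathcal{H}_r$. Therefore $p$ commutes with every $V_j$. It is then central in $\mathcal{R}$, so it is $0$ or $1$.
\end{proof}

\end{document}
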